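\documentclass[reqno]{amsart}
\usepackage{amsfonts,amssymb,mathtools}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{pgraph}[theorem]{{\!\!}}
\numberwithin{equation}{section}
\numberwithin{theorem}{subsection}

\DeclareMathOperator{\I}{Id}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\M}{M_k(F)}
\newcommand{\FL}{F\langle X|L\rangle}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
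\newcommand{\fn}{\mathfrak n}
\newcommand{\fI}{\mathfrak I}
\newcommand{\Sl}{\mathfrak{sl}}
\newcommand{\bn}{\mathbf n}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}

\begin{document}

\title{Differential identities of matrix algebras under irreducible and arbitrary Lie actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a Lie algebra $L$ act by derivations on $\M$, where $F$ has characteristic zero and $k\geq2$. If the corresponding action on $F^k$ is absolutely irreducible, we prove that the differential identities of $\M$ are generated, even as an ordinary ideal, by those of degree less than $2k$, and we find the exact form of the differential codimensions. The degree bound is sharp up to a factor of $2$, and no other action admits a bound of this kind. For every $L$ we prove that the codimensions are asymptotic to $\alpha n^{(1-d)/2}k^{2n}$, where $d$ is the dimension of the algebra of constants.
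\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a field of characteristic zero and $k\geq2$. A basis of the ordinary polynomial identities of $\M$ is known only for $k=2$ (\cite{Razmyslov,Drensky}), while the asymptotics of the ordinary codimensions were found for all $k$ by Regev (\cite{Regev}). When a Lie algebra $L$ acts by derivations, the same two questions can be asked about the ideal $\I^L(\M)$ of differential identities and the differential codimensions $c_n^L(\M)$.

Differential identities go back to Kharchenko (\cite{Kharchenko}). For a finite-dimensional algebra the differential exponent exists (\cite{Gordienko}) and equals the ordinary one (\cite{GK,Rizzo}), so $c_n^L(\M)^{1/n}\to k^2$ for every action. More precise results concern mainly upper triangular matrices (see \cite{GR,LR}) and varieties of almost polynomial growth (see \cite{Argenti}). The starting point of this paper is the work of Brox and Rizzo (\cite{BR}) on the full algebra of derivations $L=\Der(\M)\cong\Sl_k(F)$. They proved that in this case $\I^L(\M)$ is generated as a $T_L$-ideal by two identities, of degrees $1$ and $2$, and that
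\[c_n^L(\M)=k^{2n+2}-(k^2-1)(n+1).\]
Their computation depends on $\Sl_k(F)$ being a simple $L$-module. For a smaller $L$ this module may have many constituents, with large multiplicities, and identities in two variables no longer suffice.

The purpose of this paper is to remove the hypothesis $L=\Der(\M)$. Every action comes from a subalgebra $\g\subseteq\Sl_k(F)$, and we call it \emph{irreducible} if $F^k$ is an absolutely irreducible $\g$-module. Our main result, Theorem \ref{main}, states that \emph{for every irreducible action $\I^L(\M)$ is generated by its elements of degree at most $2k-1$}. This holds already as a two-sided ideal, without substitutions. The theorem also gives $c_n^L(\M)$, for all $n$, as a finite sum of polynomials times exponentials. When $\g$ is absolutely simple the formula reads
\[c_n^L(\M)=k^{2n+2}-p(n),\qquad p\text{ a polynomial of degree at most }2k-3.\]
For generation as an ideal, both the hypothesis and the order of the bound are the right ones. Degree $k$ is needed for the irreducible action of $\Sl_2$ (Proposition \ref{sharp}), and for a reducible action the ideal is never generated in bounded degree (Theorem \ref{reducible}).

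In Section \ref{S2} we fix the notation and prove two facts on highest weight modules. Section \ref{S3} contains the key step, Theorem \ref{stable}. It says that a subalgebra of $M_k(\Lambda)$ which is stable under an irreducible simple Lie algebra contains all matrices with entries in $\fm^{2k-2}$, where $\fm$ is the ideal generated by the entries of its traceless elements. Here $\Lambda$ is an arbitrary algebra, not necessarily commutative. For $\Lambda=\C$ this is Sage's theorem that the only proper invariant subalgebra consists of the scalars (\cite[Theorem 4.3]{Sage}); the constituent of highest weight, which we use at the end of the proof, also appears in \cite[Theorem 6.6]{Sage2}. In Section \ref{S4} we deduce the results on identities and exact codimensions.

Lastly, in Section \ref{S5} we allow an arbitrary action and prove that
\[c_n^L(\M)\sim\alpha\, n^{(1-d)/2}\,k^{2n},\qquad\alpha>0,\]
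where $d$ is the dimension of the centralizer of $\g$ in $\M$ (Theorem \ref{asymptotics}). We compute $\alpha$ for all completely reducible actions; for $L=0$ we recover Regev's formula. The comparison with trace polynomials follows Regev and Formanek (\cite{Regev,Formanek}). An analogous formula for gradings by finite groups is due to Karasik and Shpigelman (\cite{KS}). In our setting the automorphism group need not be reductive, and its invariants have to be replaced by functions on an orbit closure.

Two questions remain open. We give no basis of the $T_L$-ideal for reducible actions, a problem which includes that of the ordinary identities of $\M$. For irreducible actions, we only locate the best degree bound for generation as an ideal between $k$ and $2k-1$.

\section{General setting}\label{S2}

\subsection{Preliminaries}
\mbox{}

\begin{pgraph}\textbf{Differential identities.}
Put $V:=F^k$ and $A:=\M$, and let $L$ act on $A$ by derivations. The free $L$-algebra $\FL$ is the free nonunital associative algebra on the space $\bigoplus_{a\geq1}U(L)x_a$. We write $u(x)$ for the variable denoted $x^u$ in \cite{BR}, and give it degree $1$. The polynomials vanishing on $A$ form the $T_L$-ideal $\I^L(A)$, and $c_n^L(A)$ is the dimension of the space of multilinear polynomials in $x_1,\ldots,x_n$ modulo $\I^L(A)$.

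We say that $\I^L(A)$ is \emph{generated in degree at most $D$} if its elements of degree at most $D$ generate it as a two-sided ideal. In that case its multilinear elements of degree at most $D$ generate it as a $T_L$-ideal.
\end{pgraph}

\begin{pgraph}\textbf{Reduction to complex matrices.}
Let $\g$ be the image of $L$ in $\Der(A)\cong\Sl_k(F)$, and $U\subseteq\End_F(A)$ the unital algebra generated by $\ad\g$. The identities of degree $1$ are spanned by the $z(x_a)$ with $z\in\ker(U(L)\to U)$. Modulo the ideal they generate, $\FL$ becomes the free algebra on $\bigoplus_aUx_a$. Hence the codimensions and the degrees of the remaining generators depend only on $\g$. They are determined by ranks of linear maps defined over the field generated by the entries of a basis of $\g$, and this field embeds in $\C$. So \emph{in all proofs we assume $F=\C$}, and decompositions of $\g$ and $V$ in the statements are understood over an algebraic closure of $F$.
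\end{pgraph}

\begin{pgraph}\textbf{Generic matrices.}\label{generic}
Let $\cO$ be the ring of polynomial functions on countably many copies of $A$, and let $\xi_1,\xi_2,\ldots\in A\otimes\cO$ be the generic matrices. The algebra $U$ acts on the first tensor factor. Put $\Xi:=\bigoplus_aU\xi_a$, and let $R$ be the unital subalgebra generated by $\Xi$. Then $R=\mathfrak F/\fI$, where $\mathfrak F$ is the tensor algebra of $\Xi$ and $\fI$ is the image of $\I^L(A)$. In particular $c_n^L(A)$ is the dimension of the part of $R$ which is multilinear in $\xi_1,\ldots,\xi_n$.
\end{pgraph}

\subsection{Highest weight modules}
\mbox{}

\medskip

For an irreducible module $V$ over a reductive Lie algebra, $v$ denotes a highest weight vector, and $v^*$ the functional with $v^*v=1$ which kills the other weight spaces. If $\Lambda$ is a vector space with trivial action, we regard the elements of $\End(V)\otimes\Lambda$ as matrices with entries in $\Lambda$, and we put $\omega(m):=v^*mv\in\Lambda$. The first lemma is classical.

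\begin{lemma}\label{cyclic}
The projection $\epsilon:=v\otimes v^*$ generates the module $\End(V)$. For every submodule $\mathcal M\subseteq\End(V)\otimes\Lambda$, the space $\omega(\mathcal M)$ is the span of all entries of elements of $\mathcal M$.
\end{lemma}

\begin{proof}
The positive root vectors kill $v$ and generate $V^*$ from $v^*$. So the submodule generated by $\epsilon$ contains $v\otimes V^*$. The vectors $w$ for which it contains $w\otimes V^*$ form a submodule of $V$, which proves the first claim. For the second, $\omega(m)=\tr(\epsilon m)$, and the elements $a$ with $\tr(a\mathcal M)\subseteq\omega(\mathcal M)$ form a submodule containing $\epsilon$.
\end{proof}

\begin{pgraph}\textbf{The number $N(V)$.}\label{NV}
Let $\g$ be simple, with simple roots $\alpha_j$, Chevalley generators $e_j,f_j,h_j$ and fundamental weights $\varpi_j$. Let $V$ be a nontrivial irreducible module of dimension $k$, with highest weight $\mu=\sum_{i\in\Sigma}m_i\varpi_i$, where all $m_i\geq1$, and lowest weight $\mu'$. Let $t:=|\Sigma|$, and let $\ell\geq1$ be the sum of the coefficients of the $\alpha_j$, $j\in\Sigma$, in $\mu-\mu'$. We define
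\[N(V):=2+2^t(\ell-1).\]
For example, $N(V)=2$ for the natural module of $\Sl_k$.
\end{pgraph}

\begin{lemma}\label{numerical}
$N(V)\leq2k-2$.
\end{lemma}

\begin{proof}
Let $H\geq\ell$ be the height of $\mu-\mu'$. Every height from $0$ to $H$ occurs for $\mu-\nu$, with $\nu$ a weight of $V$, so $H\leq k-1$. This settles the case $t=1$. For $t\geq2$ it suffices to show that $2^{t-1}H\leq k$, since then $N(V)\leq2+2k-2^t$.

Let $d_i$ and $H_i$ be the dimension and the corresponding height for the module of highest weight $m_i\varpi_i$. Then $H=\sum_{i\in\Sigma}H_i$ and $H_i\leq d_i-1$. Unless the Dynkin diagram is a path with $i$ at one end, $i$ lies in two distinct connected subdiagrams of equal size. The sums $\beta,\beta'$ of their simple roots are roots, and $m_i\varpi_i-\beta$, $m_i\varpi_i-\beta'$ are distinct weights at the same height, so $H_i\leq d_i-2$. Therefore
\[H\leq2-t+\sum_{i\in\Sigma}(d_i-1).\]
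Weyl's dimension formula has the form $k=\prod_{\beta>0}(1+\sum_im_ia_{i\beta})$ with $a_{i\beta}\geq0$. Write $k=PQ$, where $P=\prod_{i\in\Sigma}(1+m_i)$ is the contribution of the simple roots, and likewise $d_i=(1+m_i)Q_i$. Expanding the products gives
\[Q\geq1+\sum_i(Q_i-1),\qquad P\geq2^{t-1}\Big(2-t+\sum_im_i\Big),\qquad P\geq2^{t-1}(1+m_i).\]
Hence $k\geq P+\sum_iP(Q_i-1)\geq2^{t-1}\big(2-t+\sum_i(d_i-1)\big)\geq2^{t-1}H$.
\end{proof}

\section{Matrix setting}\label{S3}

\subsection{Stable subalgebras}
\mbox{}

\medskip

In this subsection $\g$ and $V$ are as in \ref{NV}, and $\Lambda$ is a unital associative algebra. We fix a unital subalgebra $B\subseteq\End(V)\otimes\Lambda$ which is stable under $\ad\g$ and whose entries generate $\Lambda$. Let $\fm$ be the ideal of $\Lambda$ generated by the entries of $B\cap(\Sl(V)\otimes\Lambda)=[\g,B]$. We write $B[\nu]$ for the weight spaces of $B$.

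\begin{lemma}\label{ideals}
The space $Bv\subseteq V\otimes\Lambda$ is a right $\Lambda$-module. For every $j$,
\[\fa_j:=\omega([e_j,B])=\omega([f_j,B])\]
is a two-sided ideal of $\Lambda$. Moreover $\fa_j=0$ for $j\notin\Sigma$, and $\fm=\sum_j\fa_j$.
\end{lemma}

\begin{proof}
For $r\in B[0]$ we have $rv=v\otimes\omega(r)$ and $v^*r=v^*\otimes\omega(r)$. So $\omega$ is a homomorphism on $B[0]$. Its image $\omega(B)$ contains all entries by Lemma \ref{cyclic}, hence equals $\Lambda$. It follows that $Bv$ is a right and $v^*B$ a left $\Lambda$-module.

By the representation theory of $\Sl_2$ we have $[e_j,B[-\alpha_j]]=[f_j,B[\alpha_j]]$, so the two definitions of $\fa_j$ agree. Since $e_jv=0$ and $v^*f_j=0$, they read $\fa_j=v^*e_jBv=v^*Bf_jv$. Thus $\fa_j$ is a right and a left ideal, and it vanishes if $f_jv=0$. Finally $[\g,B]=\sum_j([e_j,B]+[f_j,B])$, and Lemma \ref{cyclic} applied to this submodule gives $\fm=\sum_j\fa_j$.
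\end{proof}

The next lemma compares the ideals $\fa_j$ along the Dynkin diagram. For a set of nodes $I$ put $\fa_I:=\sum_{j\in I}\fa_j$.

\begin{lemma}\label{adjacent}
Let $I$ be a connected set of nodes which meets $\Sigma$, and let $i\notin I$ be adjacent to $I$. Then $\fa_i^2\subseteq\fa_I$.
\end{lemma}

\begin{proof}
Passing to $\Lambda/\fa_I$, we may assume that $\fa_I=0$. Let $\fl$ be the Levi subalgebra generated by the Cartan subalgebra and the $e_j,f_j$ with $j\in I$. Then $\omega([\fl,B])=0$.

Let $\Gamma$ be the lattice spanned by the $\alpha_j$, $j\in I$. Let $V^0$ and $V^1$ be the sums of the weight spaces of $V$ with weights in $\mu+\Gamma$ and $\mu-\alpha_i+\Gamma$. Let $B^0$ correspond in the same way to $\Gamma$, and $B^\pm$, $\g^\pm$ to $\pm\alpha_i+\Gamma$. The $\fl$-modules $V^0$, $\g^+$, $\g^-$ are irreducible, $\dim\g^+=\dim\g^-$, and $V^1=\g^-V^0$. Both $\g^+$ and $B^+$ kill $V^0$.

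The restrictions of the elements of $B^0$ to $V^0$ form an $\fl$-submodule $\overline B\subseteq\End(V^0)\otimes\Lambda$ with $\omega([\fl,\overline B])=0$. By Lemma \ref{cyclic}, $[\fl,\overline B]=0$. By Schur's lemma,
\begin{equation}\label{scalar}
ru=u\otimes\omega(r)\qquad(r\in B^0,\ u\in V^0).
\end{equation}
Consequently, for $r\in B^-$, $r'\in B^+$, $x\in\g^+$, $y\in\g^-$ and $u\in V^0$,
\begin{equation}\label{levelone}
x\,ru=u\otimes\omega([x,r]),\qquad r'\,yu=u\otimes\omega([r',y]).
\end{equation}
The map $B^-\to(\g^+)^*\otimes\Lambda$ which sends $r$ to $\omega([\,\cdot\,,r])$ is $\fl$-equivariant. As $\g^+$ is irreducible, its image has the form $(\g^+)^*\otimes\Lambda'$, and evaluation at $e_i$ shows that $\Lambda'\supseteq\fa_i$. Likewise the maps $\omega([r',\,\cdot\,])$ include all elements of $(\g^-)^*\otimes\fa_i$.

Suppose that $p'p\neq0$ for some $p,p'\in\fa_i$. Given $\phi\in(\g^+)^*$ and $\psi\in(\g^-)^*$, choose $r\in B^-$ and $r'\in B^+$ with $\omega([\,\cdot\,,r])=\phi\otimes p$ and $\omega([r',\,\cdot\,])=\psi\otimes p'$. Define
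\[\Omega:\g^-\otimes V^0\to(\g^+)^*\otimes V^0,\qquad\Omega(y\otimes u)(x):=xyu=[x,y]u.\]
For $u\in V^0$, lift $ru\in V^1\otimes\Lambda$ to $z\in\g^-\otimes V^0\otimes\Lambda$. The first formula in \eqref{levelone} says that $(\Omega\otimes1)z=\phi\otimes u\otimes p$. Since $\phi$ and $u$ are arbitrary and $p\neq0$, the map $\Omega$ is surjective, hence bijective. So $z=\Omega^{-1}(\phi\otimes u)\otimes p$, and the second formula in \eqref{levelone} gives
\[r'ru=(\psi\otimes1)\Omega^{-1}(\phi\otimes u)\otimes p'p.\]
As $r'r\in B^0$ and $p'p\neq0$, formula \eqref{scalar} shows that $u\mapsto(\psi\otimes1)\Omega^{-1}(\phi\otimes u)$ is a scalar operator, for all $\phi$ and $\psi$. Thus $\Omega^{-1}$, and with it $\Omega$, has the form $\theta\otimes\mathrm{id}_{V^0}$. In particular $h_i=[e_i,f_i]$ acts on $V^0$ as a scalar.

However, $\beta:=\sum_{j\in I}\alpha_j$ is a root with $\langle\mu,\beta^\vee\rangle>0$, so $\mu$ and $\mu-\beta$ are both weights of $V^0$. They differ on $h_i$, because $i$ is adjacent to $I$. This contradiction proves that $\fa_i^2=0$.
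\end{proof}

\begin{theorem}[\textbf{Stable subalgebras}]\label{stable}
We have $\End(V)\otimes\fm^{N(V)}\subseteq B$. In particular $\End(V)\otimes\fm^{2k-2}\subseteq B$.
\end{theorem}

\begin{proof}
Fix $j\in\Sigma$ and enlarge $I=\{j\}$ to the whole diagram, adding one adjacent node $i$ at a time. If $i\notin\Sigma$, the ideal $\fa_I$ does not change. If $i\in\Sigma$, then $\fa_{I\cup\{i\}}^2\subseteq\fa_I$ by Lemma \ref{adjacent}. Hence
\begin{equation}\label{power}
\fm^{2^{t-1}}\subseteq\fa_j\qquad(j\in\Sigma).
\end{equation}

For $j\in\Sigma$, the weight space of $V$ of weight $\mu-\alpha_j$ is spanned by $f_jv$, and $v^*e_jf_jv\neq0$. Therefore $B[-\alpha_j]v=f_jv\otimes\fa_j$. For any $j$, $r\in B$ and $p\in\Lambda$ we have
\[f_j(rv)p=([f_j,r]v)p+r(f_jv\otimes p).\]
Since $Bv$ is a left $B$-module and a right $\Lambda$-module, we obtain
\[f_j(Bv)\fa_j\subseteq Bv\quad(j\in\Sigma),\qquad f_j(Bv)\subseteq Bv\quad(j\notin\Sigma).\]
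For each $j\in\Sigma$, a lowest weight vector $v'$ of $V$ is a nonzero multiple of some $f_{j_m}\cdots f_{j_1}f_jv$, where exactly $\ell-1$ of the indices $j_1,\ldots,j_m$ lie in $\Sigma$. By \eqref{power}, $v'\otimes\fa_j\fm^{2^{t-1}(\ell-1)}\subseteq Bv$. Summing over $j$, we get $v'\otimes\mathfrak p\subseteq Bv$, where $\mathfrak p:=\fm^{N(V)/2}$.

The weight spaces of $\End(V)$ of weights $\mu'-\mu$ and $\mu-\mu'$ are one-dimensional. They are spanned by the matrix units $\epsilon_-$, sending $v$ to $v'$, and $\epsilon_+$, sending $v'$ to $v$. Taking weight components, we find $\epsilon_-\otimes\mathfrak p\subseteq B$. The two weights are conjugate under the Weyl group, so also $\epsilon_+\otimes\mathfrak p\subseteq B$. Since $\epsilon_+\epsilon_-=\epsilon$, we have $\epsilon\otimes\mathfrak p^2\subseteq B$. Lemma \ref{cyclic} gives the first claim, and Lemma \ref{numerical} the second.
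\end{proof}

\subsection{The generic algebra of an irreducible action}\label{genirr}
\mbox{}

\begin{pgraph}\textbf{A multigrading.}
Let the action be irreducible. Then $\g=\g_1\oplus\cdots\oplus\g_s$ is a sum of simple ideals and $V=V_1\otimes\cdots\otimes V_s$, where $V_i$ is an irreducible $\g_i$-module of dimension $k_i\geq2$. Put $N_i:=N(V_i)$ and $[s]:=\{1,\ldots,s\}$. For $S\subseteq[s]$ put $k_S:=\prod_{i\in S}k_i$, and define the following subspaces of $A$, with the identity matrix in the remaining tensor factors:
\[A_S:=\bigotimes_{i\in S}\End(V_i),\qquad E_S:=\bigotimes_{i\in S}\Sl(V_i).\]
Then $A=\bigoplus_SE_S$ and $A_T=\bigoplus_{S\subseteq T}E_S$. The ideal $\g_i$ acts trivially on $E_S$ if $i\notin S$, and has no nonzero invariants there if $i\in S$. So the projection $\pi_S$ onto $E_S$ is a polynomial in the Casimir operators of the $\g_i$, and lies in $U$.

Let $W_S$ be the span of the entries of the $\pi_S\xi_a$, and put $\Xi_S:=\pi_S\Xi\subseteq E_S\otimes W_S$. Then $\cO=\Sym(\bigoplus_SW_S)$ and $\Xi=\bigoplus_S\Xi_S$. Thus $\cO$, $\mathfrak F$, $\fI$ and $R$ are graded by the multidegrees $\bn=(n_S)_{S\subseteq[s]}$. We write
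\[|\bn|:=\sum_Sn_S,\qquad\nu_i(\bn):=\sum_{S\ni i}n_S.\]
For $T\subseteq[s]$, let $R^T$ be the graded algebra generated by $R$ and $A_T$, so that $R^\emptyset=R$. Let $\widehat R^T$ be its subalgebra generated by $A_T$ and the $\Xi_S$ with $S\not\subseteq T$, and put $W^T:=\bigoplus_{S\subseteq T}W_S$.
\end{pgraph}

\begin{lemma}\label{free}
If $S\subseteq T$, then $A_T\Xi_S=\Xi_SA_T=A_T\otimes W_S$. Hence $R^T=\Sym(W^T)\otimes\widehat R^T$.
\end{lemma}

\begin{proof}
For $y\in\Xi_S$ and $l\in\g_i$ with $i\in T$ we have $yl=ly-[l,y]\in A_T\Xi_S$. These elements $l$ generate $A_T$. So $A_T\Xi_S$ is an $A_T$-subbimodule of $A_T\otimes W_S$ whose entries span $W_S$, and it must be the whole space. The same argument applies to $\Xi_SA_T$. The last claim follows, because $W^T$ is central and the entries of $\widehat R^T$ do not involve the variables of $W^T$.
\end{proof}

\begin{proposition}\label{stabilization}
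If $i\notin T$ and $\nu_i(\bn)\geq N_i$, then $R^T_\bn=R^{T\cup\{i\}}_\bn$.
\end{proposition}

\begin{proof}
Regard $R^T$ as an algebra of $k_i\times k_i$ matrices over $A_{[s]\setminus\{i\}}\otimes\cO$. It is stable under $\ad\g_i$. Let $\Lambda$ be the algebra generated by its entries, and let $\fm$ be as in Theorem \ref{stable}. The algebra $\Lambda$ is generated by $A_T$ and the entries of the spaces $\Xi_S$, and these entries lie in $\fm$ when $i\in S$. Hence $\Lambda_\bn\subseteq\fm^{N_i}$, and $R^{T\cup\{i\}}_\bn\subseteq\End(V_i)\otimes\Lambda_\bn\subseteq R^T$ by Theorem \ref{stable}.
\end{proof}

\section{Differential identities of $\M$}\label{S4}

\subsection{Irreducible actions}
\mbox{}

\medskip

We keep the notation of \ref{genirr}. First we find multidegrees in which no new generator of $\fI$ is needed.

\begin{proposition}\label{norelations}
Suppose that $\nu_i(\bn)\geq N_i+2$ for all $i\in T$, and that $\sum_{S\subseteq T}n_S\geq3$. Then $\fI_\bn\subseteq\Xi\fI+\fI\Xi$.
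\end{proposition}

\begin{proof}
By Proposition \ref{stabilization},
\begin{equation}\label{near}
R_{\mathbf m}=R^T_{\mathbf m}\qquad\text{whenever }\mathbf m\leq\bn\text{ and }|\mathbf m|\geq|\bn|-2.
\end{equation}
Put $\widetilde R:=\mathfrak F_\bn/(\Xi\fI+\fI\Xi)_\bn$. We must show that the projection $\widetilde R\to R_\bn$ is injective. If $r,r'\in R$ have nonzero multidegrees with sum $\bn$, then the product of any of their lifts to $\mathfrak F$ gives a well-defined element $r*r'\in\widetilde R$. We have $(rr')*r''=r*(r'r'')$ whenever $r,r',r''\in R$ and both sides are defined.

Fix a basis of each $W_S$ with $S\subseteq T$, and call its elements \emph{variables}. By Lemma \ref{free}, for each variable $\eta\in W_S$ we can fix an expression $\eta=\sum_ia_iy_i$ with $a_i\in A_T$ and $y_i\in\Xi_S$. For $q\in R^T$ such that $q\eta$ has multidegree $\bn$, formula \eqref{near} allows us to define
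\[\rho(q,\eta):=\sum_i(qa_i)*y_i\in\widetilde R.\]
This element projects to $q\eta$.

Let $\zeta$ be a variable. By Lemma \ref{free} we can also write $\zeta=\sum_jz_jb_j$, with $b_j\in A_T$ and $z_j\in\Xi$ of the same multidegree as $\zeta$. If $q\in R^T$ and $\zeta q\eta$ has multidegree $\bn$, then $b_jqa_i\in R$ by \eqref{near}. So
\[\rho(\zeta q,\eta)=\sum_{i,j}(z_jb_jqa_i)*y_i=\sum_{i,j}z_j*(b_jqa_iy_i)=\sum_jz_j*(b_jq\eta).\]
The right side depends only on $\zeta$ and the product $q\eta$. Hence $\rho(\zeta\theta q,\eta)=\rho(\zeta\eta q,\theta)$ for any variables $\zeta,\eta,\theta$ and any $q\in R^T$ of the appropriate multidegree.

Now $R_\bn=R^T_\bn$ is the direct sum of the spaces $(m\widehat R^T)_\bn$, where $m$ runs over the monomials in the variables of the appropriate multidegree, and $\deg m\geq3$. By the last formula, for $g\in\widehat R^T$ the element $\sigma(mg):=\rho((m/\eta)g,\eta)$ does not depend on the choice of a variable $\eta$ dividing $m$. This defines a linear section $\sigma:R_\bn\to\widetilde R$ of the projection, with $\sigma(q\eta)=\rho(q,\eta)$.

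It remains to see that $\sigma$ is surjective. The space $\widetilde R$ is spanned by elements $y*r$ with $y\in\Xi$ and $r\in R$ multihomogeneous. Such an $r$ has positive degree in $W^T$, so it is a sum of elements $q\eta$ with $q\in R^T$ and $\eta$ a variable. Using \eqref{near} once more,
\[y*(q\eta)=\sum_iy*(qa_iy_i)=\sum_i(yqa_i)*y_i=\rho(yq,\eta)=\sigma(yq\eta).\qedhere\]
\end{proof}

\begin{theorem}\label{main}
Let $F$ be a field of characteristic zero, and let $L$ act on $\M$ by derivations, irreducibly. Let $k=k_1\cdots k_s$ and $N_i\leq2k_i-2$ be as in \ref{genirr}.
\begin{enumerate}
\item The ideal $\I^L(\M)$ is generated in degree at most
\[D:=\sum_{i=1}^s(N_i+1)\leq\sum_{i=1}^s(2k_i-1)\leq2k-1.\]
In particular, its multilinear elements of degree less than $2k$ generate it as a $T_L$-ideal.
\item There are rational polynomials $p_T$ of degree at most $\sum_{i\notin T}(N_i-1)$ such that, for all $n\geq1$,
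\[c_n^L(\M)=k^{2n+2}+\sum_{T\subsetneq[s]}p_T(n)\,k_T^{2n}.\]
\item If $s=1$, then for all $n\geq1$
\[c_n^L(\M)=k^{2n+2}-\sum_{m=0}^{N_1-1}\binom nm\big(k^2(k^2-1)^m-\gamma_m\big).\]
Here $\gamma_0=1$, and $\gamma_m$ is the dimension of the space of maps $\Sl_k(F)^m\to\M$ given by multilinear differential polynomials.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) We have $\Xi_\emptyset=W_\emptyset$ and $R=\Sym(W_\emptyset)\otimes\widehat R^\emptyset$. So $\fI$ is generated by the commutators $[y,y']$ with $y\in\Xi_\emptyset$, $y'\in\Xi$, together with the components $\fI_\bn$ with $n_\emptyset=0$. Let $n_\emptyset=0$ and $|\bn|>D$, and put $T:=\{i\mid\nu_i(\bn)\geq N_i+2\}$. Since $|\bn|\leq\sum_i\nu_i(\bn)$, the set $T$ is nonempty. Moreover
\[\sum_{S\subseteq T}n_S\geq|\bn|-\sum_{i\notin T}\nu_i(\bn)>\sum_{i\in T}(N_i+1)\geq3.\]
By Proposition \ref{norelations}, $\fI_\bn$ lies in the ideal generated by the elements of $\fI$ of lower degree. The inequalities for $D$ follow from Lemma \ref{numerical} and from $(2a-1)+(2b-1)\leq2ab-1$ for $a,b\geq2$.

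(2) Assign to each of $\xi_1,\ldots,\xi_n$ a subset $S\subseteq[s]$, with $S$ used $n_S$ times. Let $\gamma^T(\bn)$ be the dimension of the part of $R^T$ which is multilinear in the corresponding matrices $\pi_S\xi_a$. Then $c_n^L(A)=\sum_{|\bn|=n}\binom n\bn\gamma^\emptyset(\bn)$. Put
\[\delta^T(\bn):=\sum_{T'\supseteq T}(-1)^{|T'\setminus T|}\gamma^{T'}(\bn),\qquad\text{so that}\qquad\gamma^\emptyset=\sum_T\delta^T.\]
Let $\bn'$ be obtained from $\bn$ by replacing $n_S$ with $0$ for all $S\subseteq T$. By Lemma \ref{free}, applied to each $T'\supseteq T$,
\[\delta^T(\bn)=\delta^T(\bn')\prod_{S\subseteq T}(\dim E_S)^{n_S}.\]
Since $\sum_{S\subseteq T}\dim E_S=k_T^2$, it follows that
\[c_n^L(A)=\sum_T\sum_{m\geq0}\binom nm\delta^T_m\,k_T^{2(n-m)},\qquad\delta_m^T:=\sum_{|\bn'|=m}\binom m{\bn'}\delta^T(\bn'),\]
where the last sum is over the $\bn'$ which vanish on all $S\subseteq T$. If $\nu_i(\bn')\geq N_i$ for some $i\notin T$, then the terms of $\delta^T(\bn')$ cancel in pairs by Proposition \ref{stabilization}. Hence $\delta^T_m=0$ for $m>\sum_{i\notin T}(N_i-1)$. Finally $\delta_0^{[s]}=\dim A=k^2$.

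(3) For $s=1$ we have $R^{\{1\}}=A\otimes\cO$, and so $\delta_m^\emptyset=\gamma_m-k^2(k^2-1)^m$.
\end{proof}

\begin{corollary}
For every irreducible action, the generating function of $c_n^L(\M)$ is rational.
\end{corollary}

\begin{example}
For $\g=\Sl_k$ we have $N_1=2$ and $\gamma_1=(k^2-1)^2$, and (3) is the formula of Brox and Rizzo.

Now let $\g=\mathfrak{so}_k$ with $k\geq5$, or $\g=\mathfrak{sp}_k$ with $k\geq6$ even. Here $N_1=4$, so the identities are generated in degree at most $5$, independently of $k$. With $a:=\dim\g$ and $b:=k^2-1-a$, we claim that
\[c_n^L(\M)=k^{2n+2}-(n+1)(k^2-1+ab\,n).\]
Indeed, $A=\C\oplus\g\oplus\mathcal H$ is a sum of three nonisomorphic irreducible modules, where $\mathcal H$ consists of the traceless symmetric elements of the involution. If the $i$th variable is restricted to the summand $Y_i$, the multilinear polynomials give all maps $Y_1\otimes\cdots\otimes Y_n\to\sum_{\sigma\in S_n}Y_{\sigma(1)}\cdots Y_{\sigma(n)}$. The submodules $\g\g$ and $\mathcal H\mathcal H$ contain nonzero commutators, nonscalar squares and elements of nonzero trace, so both equal $A$. The submodule $\g\mathcal H+\mathcal H\g$ is traceless, contains $[\g,\mathcal H]=\mathcal H$, and is not orthogonal to $\g$, so it equals $\Sl_k$. Also $A\g=A\mathcal H=A$. Thus the target is smaller than $A$ only if each of $\g$ and $\mathcal H$ occurs at most once among the $Y_i$. Counting these cases gives
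\[k^{2n+2}-c_n^L(A)=(k^2-1)+n\big(a(1+b)+b(1+a)\big)+n(n-1)ab,\]
as claimed.
\end{example}

\subsection{Sharpness}
\mbox{}

\begin{proposition}\label{sharp}
Let $\g\cong\Sl_2$ act irreducibly. Then $\I^L(\M)$ is not generated in degree at most $k-1$. If $k\geq3$, it is not generated as a $T_L$-ideal by identities of degree at most $2$.
\end{proposition}

\begin{proof}
Let $e,h,f$ be the standard basis of $\g$. The module $A$ is the sum of the irreducible modules of dimensions $1,3,\ldots,2k-1$, generated by $1,e,\ldots,e^{k-1}$. For $a\in\g$, choose $u_a\in U(L)$ which sends $e$ to $a$ and kills $h$, $f$ and the constituents other than $\g$. Put $y_a:=u_a(x)$. Then $y_e^k$ is an identity of $A$.

Let $\mathcal U$ be the quotient of $U(\g)$ by the relation $h^2+2ef+2fe=k^2-1$. Its part of filtration degree less than $k$ has the same constituents as $A$, and maps isomorphically onto $A$. So evaluating all variables at $e\in\mathcal U$ kills every identity of $A$ of degree less than $k$. It sends $y_e^k$ to $e^k\neq0$, which proves the first claim.

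If $k\geq3$, the multiplication $\g\otimes\g\to A$ is injective. Evaluating on $\C\cup\g$, we see that $M_2(\C)=\C\oplus\g$ satisfies all multilinear identities of $A$ of degree at most $2$. It does not satisfy the identity $4(y_h^2+2y_ey_f+2y_fy_e)y_e-(k^2-1)[y_h,[y_h,y_e]]$ of $A$.
\end{proof}

\begin{theorem}\label{reducible}
If the action is not irreducible, there is no $D$ such that $\I^L(\M)$ is generated in degree at most $D$.
\end{theorem}

\begin{proof}
Let $0\neq V'\neq V$ be a submodule, and $\pi$ a linear projection onto $V'$. The space $\fn:=\{a\in A\mid aV\subseteq V',\ aV'=0\}$ is a $\g$-submodule and contains $[\g,\pi]$. It is a square-zero ideal of the algebra $\C\pi+\C(1-\pi)+\fn$.

Let $\mathcal E$ be the free algebra on a letter $\tau$ and a basis of $\fn$, and fix an element $a$ of this basis. With $\varepsilon$ the counit of $U(L)$, define a homomorphism $\Psi:\FL\to\mathcal E$ by
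\[u(x_1)\mapsto\varepsilon(u)\tau,\qquad u(x_2)\mapsto u(a),\qquad u(x_i)\mapsto0\quad(i\geq3).\]
Let $g(x_1,x_2)$ be a multihomogeneous identity of $A$. If $g$ does not involve $x_2$, evaluation at $x_1=1$ shows that $\Psi(g)=0$. If $g$ is linear in $x_2$, write $\Psi(g)=\sum\tau^ia_{ij}\tau^j$ with $a_{ij}\in\fn$. Evaluation at $x_1=\alpha\pi+\beta(1-\pi)$ and $x_2=a$ gives $\sum\alpha^i\beta^ja_{ij}=0$ for all $\alpha,\beta\in\C$, so again $\Psi(g)=0$.

Hence $\Psi$ maps all identities of degree at most $D$ into the monomial ideal $J$ generated by the words $a'\tau^ja''$, with $a',a''$ in the basis of $\fn$ and $j\leq D$. By the Amitsur--Levitzki theorem, the standard polynomial $\mathrm{St}_{2k}(x_2x_1^{D+1},\ldots,x_2x_1^{D+2k})$ is an identity of $A$. Its image under $\Psi$ is a signed sum of distinct monomials, none of which lies in $J$.
\end{proof}

\section{Growth of differential codimensions of $\M$}\label{S5}

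In this section the action is arbitrary, and $d$ is the dimension of the centralizer of $\g$ in $A$.

\subsection{Comparison with trace polynomials}
\mbox{}

\begin{pgraph}\textbf{Traces with constants.}
Fix a basis $l=(l_1,\ldots,l_r)$ of $\g$. Let $\cT_n$ be the space of multilinear functions of $x_1,\ldots,x_n\in A$ spanned by products of traces of words in the $x_i$ and the $l_j$, and put $t_n:=\dim\cT_n$.

Let $G:=PGL_k(\C)$ and let $Y$ be the closure of the orbit $Gl\subseteq A^r$, so that $\dim Y=k^2-d$. The polynomial $G$-invariants of several matrices are generated by traces of words (\cite{Procesi}). Restriction to $Y$ is surjective on invariants because $G$ is reductive, and $Gl$ is dense in $Y$. Therefore evaluation at $l$ gives an isomorphism
\begin{equation}\label{invariants}
\big(\C[Y]\otimes(A^*)^{\otimes n}\big)^G\cong\cT_n.
\end{equation}

Let $\cC_n\subseteq\cT_n$ be the $S_n$-submodule formed by the traces of the multilinear differential polynomials of degree $n$. Since $\tr(a[l_j,b])=-\tr([l_j,a]b)$, the elements of $\cC_{n+1}$ are exactly the functions $\tr(gx_{n+1})$ with $g$ a multilinear differential polynomial of degree $n$. So $\dim\cC_{n+1}=c_n^L(A)$.
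\end{pgraph}

\begin{proposition}\label{comparison}
The module $\cC_n$ contains every irreducible $S_n$-submodule of $\cT_n$ whose partition $\lambda$ has $\lambda_{k^2}\geq2$. Consequently $0\leq t_{n+1}-c_n^L(A)=O(n^a(k^2-1)^n)$ for some $a$.
\end{proposition}

\begin{proof}
Let $\Delta$ be the determinant of $k^2$ elements of $A$, viewed as vectors; it is $G$-invariant. Such a submodule is generated by a function which alternates in two disjoint sets $\mathbf x,\mathbf y$ of $k^2$ variables. By \eqref{invariants}, this function equals $\Delta(\mathbf x)\Delta(\mathbf y)g$, where $g$ is a combination of products of traces of words in the other variables and the $l_j$. By Formanek's theorem (\cite{Formanek}), some ordinary multilinear polynomial takes the value $\Delta(\mathbf x)\Delta(\mathbf y)\cdot1$ on $A$. So $\Delta(\mathbf x)\Delta(\mathbf y)\in\cC_{2k^2}$.

It now suffices to prove the following. If $q\in\cC_m$ alternates in $\mathbf x$, and $w$ is a word in the $l_j$ and in $m'$ distinct new variables, then $\tr(w)q\in\cC_{m+m'}$. We use the trace argument of Razmyslov and Zubrilin. For any operator $\Theta$ on $A$,
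\[\sum_{i=1}^{k^2}q(x_1,\ldots,\Theta x_i,\ldots,x_{k^2},\ldots)=\Tr(\Theta)\,q.\]
Let $\Theta$ be obtained from $w$ by replacing each variable with left multiplication by it, and each $l_j$ with $\ad l_j$. Then the left side lies in $\cC_{m+m'}$. The operator $x\mapsto axb$ has trace $\tr(a)\tr(b)$. So $\Tr(\Theta)$ equals $k\tr(w)$ plus a linear combination of traces of words obtained from $w$ by deleting some of the $l_j$. Induction on the number of constants in $w$ proves the claim.

By Schur--Weyl duality, only polynomially many partitions occur in $(A^*)^{\otimes n}$. They have at most $k^2$ rows, and their multiplicities are polynomially bounded. Those with $\lambda_{k^2}\leq1$ have at most $n(k^2-1)^n$ standard tableaux. This gives the estimate.
\end{proof}

\subsection{Asymptotics}
\mbox{}

\medskip

Let $K:=PU(k)$ carry its Haar probability measure, and use the norm $|Z|^2=\tr(Z^2)$ on traceless Hermitian matrices and on weights. Put $f(g):=|\tr g|^2/k^2$ and $I_n:=\int_Kf^n$. For a dominant weight $\lambda$ of $G$ with character $\chi_\lambda$, put
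\[\varphi_n(\lambda):=\frac1{I_n}\int_Kf^n\,\frac{\chi_\lambda}{\chi_\lambda(1)}.\]
The next lemma is a form of the local limit theorem for tensor powers (compare \cite{Biane}).

\begin{lemma}\label{limit}
We have $I_n\sim\kappa n^{(1-k^2)/2}$ with $\kappa>0$. If $\lambda_n/\sqrt n\to y$, then $\varphi_n(\lambda_n)\to e^{-k|y|^2/4}$. For every $M$ there is $C_M$ such that $|\varphi_n(\lambda)|\leq C_M(1+|\lambda|/\sqrt n)^{-2M}$ for all $\lambda$ and all large $n$.
\end{lemma}

\begin{proof}
The function $f$ attains its maximum $1$ only at the identity, and $f(e^{iZ})=1-|Z|^2/k+O(|Z|^3)$. Laplace's method gives the first claim. It also shows that, under the density $f^n/I_n$, the matrix $\sqrt n\,Z$ converges in law to the Gaussian with density proportional to $e^{-|Z|^2/k}$. Kirillov's character formula (\cite{Kirillov}) states that, for $Z$ near $0$,
\[\frac{\chi_\lambda(e^{iZ})}{\chi_\lambda(1)}=\frac1{j(Z)}\int_Ke^{i\langle g(\lambda+\rho),Z\rangle}\,dg,\]
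where $\rho$ is the half sum of the positive roots, and $j$ is smooth and independent of $\lambda$, with $j(0)=1$. As $|\chi_\lambda|\leq\chi_\lambda(1)$, the second claim follows by dominated convergence.

Let $\delta$ be the distance to the identity. Then $f\leq e^{-c\delta^2}$ for some $c>0$, and the first derivatives of $f$ are $O(\delta)$. A derivative of order $2M$ of $f^n$ is a sum of terms of the form $O(n^j)f^{n-j}$ times a product of $j\leq2M$ derivatives of $f$, at least $2j-2M$ of which have order one. So its $L^1$-norm is $O(n^MI_n)$. The Laplacian of $K$ multiplies $\chi_\lambda$ by $-\langle\lambda,\lambda+2\rho\rangle\leq-|\lambda|^2$. Integration by parts gives $|\lambda|^{2M}|\varphi_n(\lambda)|=O(n^M)$. Together with $|\varphi_n|\leq1$, this is the last claim.
\end{proof}

\begin{theorem}\label{asymptotics}
For every Lie algebra $L$ acting on $\M$ by derivations there is $\alpha>0$ such that
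\[c_n^L(\M)\sim\alpha\,n^{(1-d)/2}k^{2n}.\]
If $V$ is a direct sum of pairwise nonisomorphic irreducible modules of dimensions $a_i$, taken with multiplicities $b_i$, then $d=\sum_ib_i^2$ and
\[\alpha=k^{2+d/2}\,2^{(1-d)/2}\,(2\pi)^{(1-\sum_ib_i)/2}\prod_i\Big(a_i^{-b_i^2/2}\prod_{j=1}^{b_i-1}j!\Big).\]
\end{theorem}

\begin{proof}
By Proposition \ref{comparison} it is enough to find the asymptotics of $t_{n+1}$. Let $z_\lambda$ be the dimension of the $\lambda$-isotypic component of $\C[Y]$. The character of $A$ is $k^2f$, so \eqref{invariants} gives
\[t_n=k^{2n}I_n\sum_\lambda z_\lambda\varphi_n(\lambda).\]

The algebra spanned by the highest weight vectors of $\C[Y]$ is finitely generated, by the theorem of Had\v ziev and Grosshans (\cite[Theorem 9.4]{Grosshans}). Its component of weight zero is $\C[Y]^G=\C$. So it has generators with nonzero dominant weights $\beta_1,\ldots,\beta_m$. The monomials in these generators which lie outside an initial ideal of the relations form a basis. Their exponents form a finite disjoint union of translates of coordinate cones $\mathbb N^\sigma$, with $\sigma\subseteq\{1,\ldots,m\}$. Therefore $\sum_\lambda z_\lambda\varphi_n(\lambda)$ is a finite sum of expressions
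\[\sum_{\nu\in\mathbb N^\sigma}\chi_{\lambda(\nu)}(1)\,\varphi_n(\lambda(\nu)),\qquad\lambda(\nu)=\lambda_0+\sum_{j\in\sigma}\nu_j\beta_j,\]
with $\lambda_0$ dominant. By Weyl's formula, $\chi_{\lambda(\nu)}(1)$ is a nonzero polynomial in $\nu$ with nonnegative coefficients. Also $|\sum_j\nu_j\beta_j|$ is comparable to $|\nu|$, since the dominant cone is pointed. By Lemma \ref{limit} and dominated convergence, a monomial $\nu^{\mathbf p}$ of this polynomial contributes asymptotically a positive multiple of
\[n^{(|\sigma|+|\mathbf p|)/2}\int_{\mathbb R_{\geq0}^\sigma}\nu^{\mathbf p}\exp\Big(-\frac k4\Big|\sum_j\nu_j\beta_j\Big|^2\Big)\,d\nu.\]
Hence $\sum_\lambda z_\lambda\varphi_n(\lambda)\sim Cn^{e/2}$, where $C>0$ and $e$ is the largest value of $|\sigma|+|\mathbf p|$.

The same decomposition shows that $\sum_{|\lambda|\leq x}z_\lambda$ has order $x^e$. The polynomials of degree at most $x$ involve only weights with $|\lambda|=O(x)$. Conversely, a highest weight vector of weight $\lambda$ has degree $O(|\lambda|)$ in the generators, so the $\lambda$-isotypic component consists of restrictions of polynomials of degree $O(|\lambda|)$. Thus $e=\dim Y=k^2-d$. Since $I_n\sim\kappa n^{(1-k^2)/2}$, the first claim follows.

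If $V$ is completely reducible, the orbit $Gl$ is closed (\cite{Artin}). Its stabilizer is the complexification of $K_0:=(\prod_iU(b_i))/U(1)\subseteq K$. By \eqref{invariants}, Frobenius reciprocity and Laplace's method,
\[t_n=k^{2n}\int_{K_0}f^n\sim k^{2n}\,\frac{(\pi k/n)^{(d-1)/2}}{\operatorname{vol}K_0},\]
where the volume is taken for the metric induced from $K$. With its standard metric, $U(b)$ has volume $(2\pi)^{b(b+1)/2}/\prod_{j<b}j!$. The induced metric on $U(b_i)$ is $a_i$ times the standard one, which multiplies the volume by $a_i^{b_i^2/2}$. The central circle has length $2\pi\sqrt k$. Substituting these values gives $\alpha$.
\end{proof}

\begin{corollary}
The following are equivalent:
\begin{enumerate}
\item the action is irreducible;
\item $\I^L(\M)$ is generated in degree at most $2k-1$;
\item $\I^L(\M)$ is generated in bounded degree;
\item $c_n^L(\M)\sim k^{2n+2}$.
\end{enumerate}
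If they fail, then $\lim_nc_n^L(\M)/k^{2n+2}\leq1/2$.
\end{corollary}

\begin{proof}
By Theorems \ref{main}, \ref{reducible} and \ref{asymptotics}, only the last inequality needs proof. Choose a basis of $V$ adapted to a proper nonzero submodule, and give the matrix units degrees $1$, $0$, $-1$ according as they lie above, in, or below the two diagonal blocks. The $l_j$ have no components of negative degree. So the functions in $\cT_n$ vanish on all $n$-tuples of matrix units of positive total degree. The proportion of such tuples tends to $1/2$.
\end{proof}

\begin{example}
The centralizer alone does not determine $\alpha$. Let $\g$ consist of all traceless upper triangular matrices, so that $d=1$. Then $\cT_n$ has as a basis the monomials $\prod_a(x_a)_{i_aj_a}$ such that $j_a\leq i_{\sigma(a)}$ for all $a$, for some $\sigma\in S_n$. Equivalently, the numbers $s_p:=|\{a\mid j_a=p\}|-|\{a\mid i_a=p\}|$ have nonnegative partial sums. For random indices, $(s_1,\ldots,s_k)$ has sum zero and its distribution is invariant under rotation. With probability tending to $1$ its partial sums are distinct, and then exactly one of its $k$ rotations has nonnegative partial sums. Hence $c_n^L(\M)\sim k^{2n+1}$, whereas $c_n^L(\M)\sim k^{2n+2}$ for an irreducible action.
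\end{example}

\end{document}
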